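# Integrability of non-linear models of helical molecules in external fields: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a spinor non-linear Schrödinger equation has a local conservation law of higher order than the energy. The number of components is arbitrary, and so are the spin-orbit coupling, the matrix potential and the non-degenerate phase-invariant interaction. All three may depend on position and time. One such law, of any order, forces a decoupled part of the system to be a transformed Fordy–Kulish equation. For a helical molecule, the interaction must be cubic and spin independent, and the Zeeman field must precess along the axis as the spin does. In a uniform axial field exactly three local conservation laws survive. The admissible fields can split the two spin states of a soliton, or reverse its spin without radiation.

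## I. Introduction

An electron in a deformable helical molecule can be trapped by the distortion it creates and travel as a soliton [1]. Albares *et al.* [2] studied a two-component non-linear Schrödinger equation (NLS) that combines this mechanism with a helical spin-orbit coupling (SOC). They showed that it passes the Painlevé test [3], and they derived a Lax pair and several families of solitons. They also reported that the test fails when a uniform Zeeman splitting is added.

The same equation describes condensates with helicoidal SOC, where Kartashov and Konotop [4] reduced it to the Manakov system [5]. Kartashov *et al.* [6] extended the reduction to general static SOC profiles, and illustrated numerically the loss of integrability in a Zeeman field. These works do not exclude hidden conservation laws at non-zero splitting. Nor do they determine which fields and interactions are compatible with integrability.

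Classifications exist in narrower settings:

- For cubic systems with constant coefficients and no external fields, Zakharov and Schulman [7] treated two density-coupled components. Svinolupov [8] identified the integrable systems with Jordan pairs, which include the equations of Fordy and Kulish [9]. Masaki [10] recently listed the two-component systems with real coefficients that have a third-order conserved quantity.
- For one component, the linear potential is integrable [11], and the Painlevé test for the cubic equation with variable coefficients is well understood [12]. The test has also been applied to particular two- and three-component condensates [13].

Here we give a necessary and sufficient condition for a general class of spinor equations with external fields. We do not assume that the non-linearity is cubic or that the conserved density is polynomial, and we place no bound on its order. The method follows the symmetry approach of Mikhailov, Shabat and Yamilov [14]. The normal forms that emerge are the known ones [8, 9]. What is new is the proof that no SOC, potential or interaction in this class produces any other.

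We state the result in Sec. II and prove it in Sec. III. We then apply it to the helical molecule and describe the solitons in the admissible fields.

## II. Non-linear Schrödinger equation for a helical molecule in external fields

Let $\chi(x,t)\in\mathbb C^n$ and $\langle u,v\rangle=u^\dagger v$. A *strip* is a set $\mathbb R\times J$, with $J$ an open time interval. We consider

$$i\chi_t=-(\partial_x+iA)^2\chi+V\chi+N,\qquad N=\frac{\partial\mathcal U}{\partial\bar\chi}. \tag{1}$$

The matrices $A(x,t)$ and $V(x,t)$ are smooth and Hermitian. The interaction energy $\mathcal U(x,t,\chi)$ is smooth, real and invariant under $\chi\to e^{i\theta}\chi$. Its quadratic part can be included in $V$, so we take $\mathcal U=O(|\chi|^4)$. The force on the particle is the matrix

$$E=V_x-A_t+i[A,V]. \tag{2}$$

The model of Ref. [2] has $n=2$, $V=-\pi^2\gamma^2$, $\mathcal U=g|\chi|^4$ and

$$A=\mathbf A\cdot\boldsymbol\sigma,\qquad \mathbf A=\pi\gamma(\cos2\pi x,\ \sin2\pi x,\ 0). \tag{3}$$

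Here $x$ is the axial coordinate in units of the pitch, $\sigma_z$ is the axial spin, and $\gamma$ is the SOC strength.

A *local conservation law* is an identity $D_t\rho=DF$. Here $D$ and $D_t$ are the total derivatives in $x$ and $t$, the latter computed with Eq. (1). The real functions $\rho$ and $F$ depend smoothly on $x$, $t$, $\chi$ and finitely many $x$-derivatives of $\chi$, for all values of the field and its derivatives. We identify laws with the same characteristic $\Phi=\delta\rho/\delta\bar\chi$. The *order* is that of the highest derivative in $\Phi$. Norm, momentum and energy have orders 0, 1 and 2. A law of order at least 3 is called *higher*.

The interaction defines the Hermitian matrices

$$L(\chi)_{jk}=\frac12\frac{\partial^2\mathcal U}{\partial\bar\chi_j\,\partial\chi_k}.$$

We assume that it is *non-degenerate*: at each $(x,t)$, the matrices $L(\chi)$ have no common null vector. This excludes spin states that do not interact at all.

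Let $\mathcal C(x,t)$ be the algebra of matrices that commute with every $L(\chi)$. The interaction is *irreducible* if $\mathcal C$ contains only scalars. A *block* is a smooth family of non-zero orthogonal projectors $P(x,t)\in\mathcal C(x,t)$ such that

$$P_x+i[A,P]=P_t+i[V,P]=0 .$$

By the Lemma below, $P\chi$ and $(1-P)\chi$ then obey separate equations of the form (1). For an irreducible interaction the only block is $P=1$.

A quartic interaction can be written uniquely as $\mathcal U=\frac12\langle\chi\otimes\chi,T\,\chi\otimes\chi\rangle$, where $T=T^\dagger=\Pi T=T\Pi$ and $\Pi$ exchanges the two factors. We then define $L(u,v)$ by

$$\langle s,L(u,v)w\rangle=\langle v\otimes s,\,T\,u\otimes w\rangle ,$$

so that $L(u,u)=L(u)$ and $N=L(\chi)\chi$. For a matrix $Z$ we write $Z_1=Z\otimes1$ and $Z_2=1\otimes Z$.

**Theorem 1.** *Equation (1) has a higher conservation law on some strip if and only if, on some strip, it has an irreducible block on which the following conditions hold, for some smooth real functions $\ell(t)>0$ and $f(t)$.*

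*(i) $\mathcal U$ is quartic and satisfies the Jordan identity*

$$[L(p,q),L(u,v)]=L(L(p,q)u,v)-L(u,L(q,p)v). \tag{4}$$

*(ii) $T_x+i[A_1+A_2,T]=0$ and $(\ell T)_t+i[V_1+V_2,\ell T]=0$.*

*(iii) The force is the scalar $E=f(t)-\ddot\ell\,x/(2\ell)$.*

*A point transformation, linear in the field, maps such a block to*

$$iu_t=-u_{xx}+L(u)u,\qquad T\ \text{constant}, \tag{5}$$

*which is the Fordy–Kulish equation of an irreducible Hermitian symmetric space.*

## III. The conservation law method

### Gauge and lens transformations

Set $\chi=Gu$, with $G$ unitary and $G_x=-iAG$. Keeping the same symbols for the rotated interaction, we obtain

$$iu_t=h:=-u_{xx}+Wu+N,\qquad W=G^\dagger VG-iG^\dagger G_t, \tag{6}$$

and $W_x=G^\dagger EG$. A time-dependent unitary factor in $G$ remains free. It can be used to impose $W(0,t)=0$.

We also need the standard lens and Galilei transformations [11, 15]. Given $\ell(t)>0$ and $X(t)$, put $z=x-X$ and

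$$u=\ell^{-1/2}e^{i\theta}\,\tilde u\Big(\frac z\ell,\int\frac{dt}{\ell^2}\Big),\qquad \theta=\frac{\dot\ell z^2}{4\ell}+\frac{\dot Xz}{2}+\int\frac{\dot X^2}{4}\,dt .$$

Then $\tilde u$ obeys Eq. (6) with

$$\tilde W=\ell^2\Big(W+\frac{\ddot\ell z^2}{4\ell}+\frac{\ddot Xz}{2}\Big),\qquad \tilde{\mathcal U}(\tilde u)=\ell^3\,\mathcal U(\ell^{-1/2}\tilde u). \tag{7}$$

In the quartic case $\tilde T=\ell T$. These transformations are unitary in $L^2$ at each time. They preserve conservation laws and their orders.

### The algebra $\mathcal C$

**Lemma.** *At each point $(x,t)$ the following hold.*

*(a) $\mathcal C$ is commutative.*

*(b) If $P\in\mathcal C$ is an orthogonal projector, then $\mathcal U(u)=\mathcal U(Pu)+\mathcal U(u-Pu)$.*

*(c) If $\mathcal U$ is quartic and satisfies Eq. (4), every Hermitian $Z$ with $TZ_1=TZ_2$ lies in $\mathcal C$.*

*Proof.* (a) Let $k_u(w,z)$ be the holomorphic derivative of $L(u)w$ with respect to $u$ in the direction $z$. It is symmetric in $w$ and $z$. For $Z\in\mathcal C$ this gives $Zk_u(w,z)=k_u(Zw,z)=k_u(w,Zz)$. Hence, for $Z,Z'\in\mathcal C$,

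$$ZZ'k_u(w,z)=k_u(Z'w,Zz)=Z'Zk_u(w,z).$$

It remains to show that the vectors $k_u(w,z)$ span $\mathbb C^n$. If $s$ is orthogonal to all of them, then $s^\dagger L(u)$ is antiholomorphic and phase invariant. It therefore equals $s^\dagger L(0)=0$, and non-degeneracy gives $s=0$.

(b) Consider the second derivatives of $\mathcal U$ with one variable in the range of $P$ and one in its complement. Those of type $\partial\bar\partial$ vanish because $P\in\mathcal C$. Those of type $\partial\partial$ are therefore entire functions of $u$. They are multiplied by $e^{-2i\theta}$ under $u\to e^{i\theta}u$, so they vanish, and so do their conjugates.

(c) Let $u$ and $v$ lie in different eigenspaces of $Z$. Then $T(u\otimes v)=0$, so $L(v,u)u=L(u,v)v=0$. Put $y=L(u,v)u$. Equation (4) gives

$$L(v,u)y=L(u,v)L(v,u)u+L(L(v,u)u,v)u-L(u,L(u,v)v)u=0 .$$

Thus $|y|^2=\langle L(v,u)y,u\rangle=0$. Polarizing in $u$, we find that the matrix element $\langle v\otimes s,T\,u\otimes w\rangle$ between eigenvectors vanishes unless all four eigenvalues agree. Hence $[Z_2,T]=0$, which means $Z\in\mathcal C$. ∎

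### Determining equations

We write $F\simeq0$ when $F$ is a total $x$-derivative, and use three standard facts [16]:

- The variational derivative annihilates total derivatives.
- The linearization of a variational derivative is symmetric for $\mathrm{Re}\int\langle\cdot,\cdot\rangle\,dx$.
- If $F(x,t,u)\simeq0$, then $F$ is independent of $u$. If $F(x,t,u,u_x)\simeq0$, then $F$ is affine in $u_x,\bar u_x$.

The linearization of $h$ is $H+Q$, where

$$H=-D^2+M,\qquad M=W+2L,\qquad L=L(u),$$

and $Qv=(\partial N/\partial\bar u)\bar v$ is antilinear. A conserved density satisfies $\partial_t\rho+2\,\mathrm{Re}\langle\Phi,-ih\rangle\simeq0$. The variational derivative of this relation is

$$iD_t\Phi=(H-Q)\Phi. \tag{8}$$

Write the linearization of $\Phi$ as $\mathcal A+\mathcal B$, with $\mathcal A$ complex linear and $\mathcal B$ antilinear. The differential operator $\mathcal A$ is formally self-adjoint. Linearizing Eq. (8) and separating the two types of terms gives

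$$iD_t\mathcal A+[\mathcal A,H]+Q\mathcal B-\mathcal BQ=R, \tag{9}$$

$$iD_t\mathcal B-H\mathcal B-\mathcal BH+Q\mathcal A+\mathcal AQ=R'. \tag{10}$$

The operators $R$ and $R'$ have order zero. They come from varying $u$ in $(2L-Q)\Phi$ at fixed $\Phi$.

Let the law have order $m\ge2$, and write

$$\mathcal A=aD^m+bD^{m-1}+cD^{m-2}+dD^{m-3}+\cdots .$$

The highest term of $\mathcal B$ contributes twice its coefficient, two orders higher, to Eq. (10). Hence $\mathcal B$ has order at most $m-2$, so $a\not\equiv0$, and

$$\mathcal B=-\tfrac12(Qa+aQ)D^{m-2}+\cdots . \tag{11}$$

The coefficient of $D^{m+1}$ in Eq. (9) gives $a=a(t)$. The next three coefficients give

$$2Db+i\dot a+[a,M]=0, \tag{12}$$

$$2Dc+D^2b+iD_tb+[b,M]+ma\,DM=0, \tag{13}$$

$$2Dd+D^2c+iD_tc+[c,M]+(m-1)b\,DM+\tbinom m2a\,D^2M+\tfrac12[a,Q^2]=0. \tag{14}$$

Equation (14) requires $m\ge3$, since $R$ would otherwise contribute. We assume $m\ge3$ and prove necessity in the next three subsections.

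### The leading coefficient

Equation (12) implies $[a,L]\simeq0$. Since $L(0)=0$, it follows that $a(t)\in\mathcal C(x,t)$, and then $b=b(x,t)$. In the same way, Eq. (13) gives $b\in\mathcal C(x,t)$. By part (a) of the Lemma, $[a,b]=0$ and hence $[a,b_x]=0$.

The matrix $a$ is normal, because $a^\dagger=(-1)^ma$. Shrink $J$ so that $a$ has a constant number of distinct eigenvalues, one of which never vanishes. Its spectral projectors are then smooth, and a time-dependent gauge makes them constant. In this gauge $[a,\dot a]=0$. Commuting Eq. (12) with $a$ gives $[a,[a,W]]=0$, and therefore $[a,W]=0$.

Each eigenspace of $a$ is thus a block. We keep one with non-vanishing eigenvalue and set the other components to zero. The restricted density is conserved, has order $m$, and has a scalar leading coefficient.

A lens transformation multiplies this coefficient by $\ell^{-m}$. We choose $\ell=|a|^{1/m}$ and $X=0$, and then fix the gauge again. We may thus assume that **$a$ is a non-zero constant scalar and $W(0,t)=0$.**

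### The interaction and the spin-dependent force

Equations (12) and (13) now give $b=b(t)$ and

$$c=-ma\Big(L+\frac12Z(x,t)\Big),\qquad Z_x=W_x+\frac{i\dot b+[b,W]}{ma}. \tag{15}$$

Modulo total derivatives, Eq. (14) becomes

$$D_tL+i[W-Z,L]\simeq0. \tag{16}$$

We first show that $\mathcal U$ is quartic. For an entry $F$ of $L$, integration by parts gives

$$D_tF\simeq-iF_{uu}(u_x,u_x)+iF_{\bar u\bar u}(\bar u_x,\bar u_x)+\text{terms affine in }u_x,\bar u_x .$$

Equation (16) therefore forces $F_{uu}=F_{\bar u\bar u}=0$. Phase invariance and $L(0)=0$ then make $F$ bilinear in $u$ and $\bar u$. With $r=|u|$, phase invariance also gives $(r\partial_r)^2\mathcal U=8\langle u,Lu\rangle$. Integrating along rays from the origin yields the quartic form $\mathcal U=\frac12\langle u,Lu\rangle$.

We can now write

$$\begin{aligned}D_tL\simeq{}&L_t(u,u)-iL_x(u_x,u)+iL_x(u,u_x)\\&-iL(Wu,u)+iL(u,Wu)-iL(N,u)+iL(u,N),\end{aligned}$$

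where $L_t$ and $L_x$ are built from $T_t$ and $T_x$. In the variational derivative of Eq. (16), the only term containing a derivative of $u$ is $-2iL_x(u_x,\cdot)$. Hence $T_x=0$. The remaining terms contain no derivatives, so their quartic and quadratic parts vanish separately:

$$L(N,u)=L(u,N), \tag{17}$$

$$T_t+i[W_1+W_2-Z_2,T]=0. \tag{18}$$

The symmetry of $T$ gives $\langle p,L(N,u)p\rangle=\langle u,L(p)N\rangle$. Equation (17) thus says that $\langle N,L(p)u\rangle$ is real for all $p$ and $u$. Equivalently, $\mathcal U$ is invariant under the unitary groups $e^{isL(p)}$, $s\in\mathbb R$. These groups then preserve $T$. Differentiating at $s=0$ gives Eq. (4) with $q=p$, and polarization gives it in general. This proves (i).

By Eq. (18), $[Z_2,T]$ is unchanged when multiplied by $\Pi$ on either side. This gives $TZ_1=TZ_2$ and $Z_1T=Z_2T$. Part (c) of the Lemma then applies to $Z+Z^\dagger$ and to $i(Z-Z^\dagger)$. Thus $Z\in\mathcal C$, and $Z$ drops out of Eq. (18). Setting $x=0$ there gives $T_t=0$.

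The operator $T$ and the algebra $\mathcal C$ are therefore constant, and $\mathcal C$ contains $b$, $\dot b$ and $Z_x$. Equation (15) now reads

$$W_x+\frac{[b,W]}{ma}\equiv0\pmod{\mathcal C}.$$

This is a linear homogeneous equation in the quotient of the matrix space by $\mathcal C$, with zero data at $x=0$. Hence $W\in\mathcal C$ for all $x$. Every minimal projector of $\mathcal C$ is therefore an irreducible block, on which $W$ is a scalar $w(x,t)$.

### The scalar force

On such a block, let $e$ maximize $|\mathcal U|$ on the unit sphere. Then $L(e)e=\lambda e$ with $\lambda\ne0$ real. The reduction $u=\psi e$ gives

$$i\psi_t=-\psi_{xx}+w\psi+\lambda|\psi|^2\psi .$$

This equation inherits a law with the same $m$ and $a$. We apply Eqs. (9)–(15) to it. Put $\varrho=|\psi|^2$ and $j=2\,\mathrm{Im}(\bar\psi\psi_x)$, so that

$$D_t\varrho=-Dj,\qquad D_tj\simeq-2w_x\varrho .$$

Integrating Eq. (14) gives

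$$d=-\tfrac i2ma\lambda\,j-(m-1)b\lambda\varrho+\text{const}\cdot D\varrho+d_0(x,t).$$

The coefficient of $D^{m-3}$ in Eq. (9) is

$$iD_td+(m-2)c\,DM+(Q\mathcal B-\mathcal BQ)_{m-3}\simeq\delta_{m3}R. \tag{19}$$

We need only the quadratic part of its Taylor expansion at zero field. Two of its terms do not contribute.

First, $R'v=2\lambda\psi\Phi\bar v$ and $Q$ both vanish at zero field. The highest-order term of Eq. (10) then shows that $\mathcal B$ vanishes there as well. Since $Q$ is quadratic, $Q\mathcal B-\mathcal BQ$ is at least cubic.

Second, $R=2\lambda(\bar\psi\Phi-\psi\bar\Phi)$ has quadratic part $4i\lambda\,\mathrm{Im}(\bar\psi\mathcal A_0\psi)$, where $\mathcal A_0$ is $\mathcal A$ at zero field. This is a total derivative because $\mathcal A_0$ is self-adjoint.

By Eq. (15), the quadratic parts of the other two terms are

$$iD_td\simeq-\lambda\big[ma\,w_x+i(m-1)\dot b\big]\varrho,$$

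$$(m-2)c\,DM\simeq-(m-2)ma\lambda\,(w_x-Z_x)\varrho=i(m-2)\lambda\dot b\,\varrho .$$

Their sum is a total derivative only if $ma\,w_x+i\dot b=0$. Thus $w_x$ depends on $t$ alone.

Conditions (ii) and (iii) therefore hold with $\ell=1$ in the present variables. They are gauge covariant, and undoing the lens transformation with Eq. (7) gives their stated form. This proves necessity.

### Sufficiency and normal form

Assume (i)–(iii) on a block, and choose the gauge with $W(0,t)=0$. Then $W$ is scalar and $\ell T$ is constant. Let $X$ solve $\ddot X-(\ddot\ell/\ell)X=-2f$. By Eq. (7), $\tilde W$ depends on time only, and a phase removes it. This gives Eq. (5).

For Eq. (5), the density

$$\rho=\mathrm{Im}\langle u_x,u_{xx}\rangle+\tfrac32\,\mathrm{Im}\langle u,Lu_x\rangle$$

has the third-order characteristic $\Phi=i(u_{xxx}-3Lu_x)$. Hence

$$D_t\rho\simeq-2\,\mathrm{Re}\langle u_{xxx}-3Lu_x,\,-u_{xx}+N\rangle .$$

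The quadratic part of this real scalar product is a total derivative. After one integration by parts, its quartic part is

$$\mathrm{Re}\langle u_{xx},(L-Q)u_x\rangle=\tfrac12D\,\mathrm{Re}\langle u_x,(L-Q)u_x\rangle .$$

Equation (4) implies Eq. (17), which applied to $u$ gives $LN=QN$. The sextic part is then $-3\,\mathrm{Re}\langle u_x,LN\rangle=-\frac12D|N|^2$. Thus $\rho$ is conserved, which proves sufficiency.

It remains to identify Eq. (5). Write $\mathrm{tr}\,L(u,v)=\langle v,Ku\rangle$. The trace of Eq. (4) shows that $K\in\mathcal C$, so $K$ is scalar. By the Peirce decomposition [17], the eigenvalues of $L(e)/\lambda$ lie in $\{0,\frac12,1\}$. The value 1 occurs, so $K\neq0$.

Thus $T$ or $-T$ defines a simple positive Hermitian Jordan triple system. Such systems correspond one to one to irreducible Hermitian symmetric spaces of non-compact type [17]. Equation (5) is the associated defocusing or focusing NLS, for which a Lax pair and an infinite hierarchy are known [8, 9]. This completes the proof of Theorem 1. ∎

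### Comparison with the Painlevé test

**Corollary.** *Let $\mathcal U=g|\chi|^4$ with constant $g\ne0$. Equation (1) has a higher conservation law on some strip if and only if $E$ is a scalar $f(t)$ on some strip. For analytic $A$ and $V$, this is also the condition for passing the Painlevé test.*

*Proof.* Here $L(u,v)=g(\langle v,u\rangle+uv^\dagger)$, which is non-degenerate and irreducible. It satisfies Eq. (4) because $\mathcal U$ is invariant under all unitary maps. Condition (ii) says that $\ell$ is constant, and the first claim follows.

For the test, treat $u$ and the row vector $v=gu^\dagger$ as independent. Use Eq. (7) with $\ell=1$ to move the singular manifold to $x=0$, and impose $W(0,t)=0$. Insert $u=\sum u_kx^{k-1}$ and $v=\sum v_kx^{k-1}$. The leading coefficients are arbitrary apart from $v_0u_0=1$. For $k\geq1$, the unknowns enter through

$$k(k-3)u_k-2s_ku_0,\qquad k(k-3)v_k-2s_kv_0,\qquad s_k=v_0u_k+v_ku_0 .$$

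This linear system is singular only at $k=3$ and $k=4$. The first orders give $u_1=v_1=0$ and

$$u_2=\tfrac i2\dot u_0-s_2u_0,\qquad v_2=-\tfrac i2\dot v_0-s_2v_0,\qquad 3s_2=iv_0\dot u_0 .$$

At $k=3$ we need $W_xu_0=-2s_3u_0$ and $v_0W_x=-2s_3v_0$. These are solvable for all leading coefficients and all manifolds exactly when $W_x$ is scalar. At $k=4$ the single condition is

$$-i(v_0\dot u_2-\dot v_2u_0)+4v_2u_2+2s_2^2+W_{xx}=0 .$$

The first two terms equal $-\dot v_0\dot u_0+6s_2^2$ and $\dot v_0\dot u_0-8s_2^2$. The condition therefore reduces to $W_{xx}=0$. ∎

In particular, the model of Ref. [6], with static SOC and Zeeman splitting $\Omega$, has a higher conservation law exactly when $\Omega[A(x),\sigma_z]\equiv0$.

## IV. The helical molecule

### A. Admissible fields and interactions

**Theorem 2.** *Let $A$ be given by Eq. (3) with $\gamma\ne0$, and let $V=w(x,t)+\mathbf B(x,t)\cdot\boldsymbol\sigma$. Let $\mathcal U(\chi)$ be any non-degenerate interaction independent of $x$ and $t$. A higher conservation law exists on some strip if and only if, on some strip,*

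$$\mathcal U=g|\chi|^4,\qquad w_{xx}=0,\qquad \mathbf B_x=2\mathbf A\times\mathbf B. \tag{20}$$

*Proof.* The algebra $\mathcal C$ is constant and commutative, so it contains finitely many projectors. A block is therefore constant and commutes with every $A(x)$. Hence $P=1$.

Theorem 1 then requires $\mathcal U$ to be quartic, irreducible and invariant under every $e^{isL(p)}$. By irreducibility, two of the matrices $L(p)$ fail to commute. Their groups, together with the phases, generate $U(2)$. Thus $\mathcal U=g|\chi|^4$. Finally,

$$E=w_x+(\mathbf B_x-2\mathbf A\times\mathbf B)\cdot\boldsymbol\sigma ,$$

and the Corollary gives the remaining conditions and the converse. ∎

Any difference between the couplings of equal and opposite spins therefore removes all higher conservation laws. So does a quintic or saturable term, or a non-zero uniform field in any direction. The precession equation in (20) also appears in the supplement to Ref. [6], as the condition for gauging away a static SOC in two space dimensions.

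### B. Uniform axial field

Define

$$\mu=\pi\sqrt{1+\gamma^2},\qquad \Sigma=\frac{\sigma_z-\gamma\sigma_x}{\sqrt{1+\gamma^2}},\qquad G_0=e^{-i\pi x\sigma_z}e^{i\mu x\Sigma},$$

so that $\partial_xG_0=-iAG_0$. The next result concerns the model of Ref. [4], for which Ref. [2] reported the failure of the Painlevé test.

**Theorem 3.** *Let $A$ be given by Eq. (3), $V=B\sigma_z-\pi^2\gamma^2$ and $\mathcal U=g|\chi|^4$, with constants satisfying $g\gamma B\ne0$. Every local conservation law is a linear combination of the norm, the energy and the screw momentum*

$$\int\big(\mathrm{Im}\,\chi^\dagger\chi_x+\pi\chi^\dagger\sigma_z\chi\big)\,dx .$$

*Proof.* By Theorem 2 the order is at most 2. In the gauge $G_0$ we have

$$W=Be^{-i\mu x\Sigma}\sigma_ze^{i\mu x\Sigma}-\pi^2\gamma^2,\qquad W_x=i\mu[W,\Sigma].$$

Equations (11)–(13) hold with $m=2$, where $a$ may now vanish. They show that $a$ and $b$ are scalars and that

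$$\Phi=-a(t)h+b(x,t)u_x+C(x,t)u+\Phi_0(x,t),\qquad b_x=-\tfrac i2\dot a,\quad C_x=-\tfrac i2b_t .$$

Self-adjointness makes $a$ real and $b$ imaginary, and gives $C-C^\dagger=b_x$.

Insert this in Eq. (8), which $h$ itself satisfies. The quadratic terms give $(2L-Q)\Phi_0=0$, and the choice $u=\Phi_0$ shows that $\Phi_0=0$. In the cubic terms, $bu_x$ and the Hermitian part of $C$ drop out, leaving $-\frac i2\dot aN=0$.

Thus $a$ is constant, $b=ip(t)$ with $p$ real, and $C=C_0(t)+\dot px/2$ is Hermitian. The linear terms give

$$\dot C_0+\tfrac12\ddot p\,x+i[W,Y]=0,\qquad Y=C_0+\mu p\Sigma .$$

The trace gives $\ddot p=0$, and the $x$-derivative then gives $[W_x,Y]=0$. Since $\gamma B\ne0$, the matrices $W_x(x)$ span the plane of traceless Hermitian matrices orthogonal to $\Sigma$. So $Y$ is scalar. It follows that $\dot C_0=0$, and hence that $p$ and $Y$ are constant. The constants $Y$, $a$ and $p$ give the three stated laws. ∎

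## V. Soliton solutions

The Zeeman fields allowed by Eq. (20) are exactly

$$\mathbf B\cdot\boldsymbol\sigma=G_0(x)S(t)G_0^\dagger(x),$$

with $S(t)$ an arbitrary traceless Hermitian matrix. Take $w=-\pi^2\gamma^2$, and let $i\dot U=SU$ with $U(0)=1$. All solutions are then

$$\chi=e^{i\pi^2\gamma^2t}G_0(x)U(t)\,v(x,t),\qquad iv_t=-v_{xx}+2g|v|^2v. \tag{21}$$

This formula combines the gauge of Ref. [4] with the familiar removal of a uniform linear coupling from the Manakov system [18]. It carries the solitons, breathers and rogue waves of Ref. [2] over to every admissible field. Below, $\varepsilon$ is a constant unit spinor, $k>0$, and $\kappa$ is real.

### A. Defocusing case ($g>0$). Dark solitons

The choice

$$v=g^{-1/2}e^{-2i(k^2+\kappa^2)t}\big[i\kappa+k\tanh k(x-2\kappa t)\big]\varepsilon$$

gives a dark soliton. The field changes its spinor to $\varepsilon(t)=U(t)\varepsilon$ and leaves its density unchanged.

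### B. Focusing case ($g<0$). Bright solitons

The soliton of unit norm has $k=|g|/2$ and

$$v=|g|^{-1/2}k\,\mathrm{sech}\big[k(x-2\kappa t)\big]\,e^{i\kappa x+i(k^2-\kappa^2)t}\,\varepsilon .$$

Let $\Sigma'=(\sigma_x+\gamma\sigma_z)/\sqrt{1+\gamma^2}$, which anticommutes with $\Sigma$. Then

$$G_0^\dagger\sigma_zG_0=\frac{\Sigma+\gamma\Sigma'e^{2i\mu x\Sigma}}{\sqrt{1+\gamma^2}} .$$

The Fourier transform of $\mathrm{sech}^2$ gives the spin projection on the molecular axis:

$$\int\chi^\dagger\sigma_z\chi\,dx=\frac{1}{\sqrt{1+\gamma^2}}\;\varepsilon(t)^\dagger\Big[\Sigma+\gamma\,\frac{\pi\mu/k}{\sinh(\pi\mu/k)}\,\Sigma'e^{4i\mu\kappa t\Sigma}\Big]\varepsilon(t). \tag{22}$$

The choice $S=B\Sigma$ corresponds to the static field

$$\mathbf B=\frac{B}{\sqrt{1+\gamma^2}}\,(-\gamma\cos2\pi x,\ -\gamma\sin2\pi x,\ 1),$$

which has the pitch of the molecule. The solitons with $\Sigma\varepsilon=\pm\varepsilon$ keep their spin projections $\pm(1+\gamma^2)^{-1/2}$, while their energies split by $2B$. A non-zero Zeeman splitting is thus compatible with integrability when the field follows the helix.

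A pulse $S=s(t)\sigma_y$ with $\int s\,dt=\pi/2$ gives $U=-i\sigma_y$, which exchanges the eigenspaces of $\Sigma$. By Eqs. (21) and (22), it reverses the spin projection of these solitons exactly, at any velocity and without radiation.

## VI. Conclusions

We have classified the equations of the form (1), with non-degenerate interaction, that possess a higher local conservation law. One such law forces a decoupled block with a quartic Jordan interaction and a spin-independent force that is at most linear in position. For an irreducible interaction, the system is therefore either a transformed Fordy–Kulish equation on some time interval, or it has no local conservation law beyond second order.

For the helical molecule, this proves that the interaction used in Ref. [2] is the only homogeneous non-degenerate one with higher conservation laws. It also determines every Zeeman field that can be added. In a uniform axial field, the norm, the energy and the screw momentum are the only local conserved quantities. Non-local conserved quantities, unequal masses and degenerate interactions lie outside these theorems.

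## References

1. A. S. Davydov, Phys. Scr. **20**, 387 (1979).
2. P. Albares, E. Díaz, J. M. Cerveró, F. Domínguez-Adame, E. Diez and P. G. Estévez, *Chiral solitons in a non-linear model of helical molecules*, arXiv:1711.03794.
3. J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. **24**, 522 (1983).
4. Y. V. Kartashov and V. V. Konotop, Phys. Rev. Lett. **118**, 190401 (2017).
5. S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).
6. Y. V. Kartashov, V. V. Konotop, M. Modugno and E. Ya. Sherman, Phys. Rev. Lett. **122**, 064101 (2019); arXiv:1902.06113.
7. V. E. Zakharov and E. I. Schulman, Physica D **4**, 270 (1982).
8. S. I. Svinolupov, Commun. Math. Phys. **143**, 559 (1992).
9. A. P. Fordy and P. P. Kulish, Commun. Math. Phys. **89**, 427 (1983).
10. S. Masaki, *On standard forms of 2-coupled 1d cubic NLS systems that possess fourth conserved quantity and their Lax formulation*, arXiv:2612.03936.
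11. H.-H. Chen and C.-S. Liu, Phys. Rev. Lett. **37**, 693 (1976).
12. N. Joshi, Phys. Lett. A **125**, 456 (1987); P. A. Clarkson, Proc. R. Soc. Edinburgh A **109**, 109 (1988); D. Zhao, H.-Y. Chai and H.-G. Luo, arXiv:0808.3865.
13. D. Schumayer and B. Apagyi, arXiv:nlin/0309056; T. Kanna, K. Sakkaravarthi, C. Senthil Kumar, M. Lakshmanan and M. Wadati, arXiv:0910.4841.
14. A. V. Mikhailov, A. B. Shabat and R. I. Yamilov, Russ. Math. Surv. **42**(4), 1 (1987).
15. U. Niederer, Helv. Phys. Acta **46**, 191 (1973).
16. P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed. (Springer, 1993), Chaps. 4 and 5.
17. O. Loos, *Bounded Symmetric Domains and Jordan Pairs* (University of California, Irvine, 1977).
18. P. A. Bélanger and C. Paré, Phys. Rev. A **41**, 5254 (1990).
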